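# Shuffled linear regression: the sharp recovery threshold in every dimension, and hardness from lattice problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider Gaussian linear regression with $n$ samples and $d$ covariates, in which $k=\lfloor\kappa n\rfloor$ responses are shuffled. Whenever $n-d\to\infty$, we show that the signal-to-noise threshold for recovering the permutation is $n^{\max\{4,\,2k/(n-d)\}}$. This solves an open problem of Lufkin, Wu and Xu. We then give what is, to our knowledge, the first average-case hardness reduction for the problem. Under the learning with errors (LWE) assumption, if $n-d\le k/(200\log n)$, no efficient algorithm can make use of the shuffled rows, even at signal-to-noise ratio $2^{n^{0.49}}$. Hence the known noiseless algorithms, which work for every $n>d$, have no noise-tolerant counterpart. For sparse permutations we obtain a statistical–computational gap already at polynomial signal-to-noise ratio.

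## 1. Introduction

We observe $X\in\mathbb R^{n\times d}$ and
$$y=\Pi v,\qquad v=u+\sigma w,\qquad u=X\beta .$$
The entries of $X$ and $w$ are independent standard Gaussians. The matrix $\Pi$ is an unknown element of $\mathcal P_{n,k}$, the permutations moving at most $k$ indices. Put $m=n-d\ge1$ and $\mathrm{SNR}=\|\beta\|^2/\sigma^2$. Let $V$ be the column space of $X$, and $Q$ the orthogonal projection onto $V^\perp$. The least-squares estimator is
$$\hat\Pi\in\arg\min_{\Pi'\in\mathcal P_{n,k}}\|Q\Pi'^\top y\|.$$

Ota and Imaizumi [OI] build confidence sets for this model from a short list of candidate permutations. Their guarantee that a polynomial-time list contains a nontrivial $\Pi$ needs a separation condition. Two basic questions lie behind their work. When do the data determine $\Pi$ and $\beta$? When can they be found efficiently?

### Best previously known results

**Statistical limits.** Pananjady, Wainwright and Courtade [PWC] proved exact recovery for $d=\rho n$ when $\mathrm{SNR}\ge n^{C/(1-\rho)}$, with $C$ unspecified. For $k=n$ and $d=o(n)$, Lufkin, Wu and Xu [LWX] found the sharp thresholds: $n^4$ for exact recovery, and $n^2$ for almost exact recovery, meaning $o(n)$ errors. They left $d=\Theta(n)$ open and conjectured that the thresholds depend on $\rho$.

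Their lower bounds come from [WWXY, Theorem 3]. Even with $\beta$ known, exact recovery of a uniform shuffle of $k$ responses requires $\mathrm{SNR}/k^4\to\infty$, and almost exact recovery requires $\mathrm{SNR}/k^2\to\infty$. The recent detection bounds of Gong, Wu and Xu [GWX] concern $d=o(n/\log n)$.

**Computation.** For $\sigma=0$, lattice reduction solves the problem in polynomial time for every $n>d$ [HSS, AHSS]. With noise, the known general algorithms are exponential in $d$ [HSS, LWX, GWX]. Least squares is NP-hard for worst-case designs [PWC, HSS], which says nothing about Gaussian ones.

Li [Li] proved that polynomials of degree $o(d^{1/4})$ cannot detect the dependence between $X$ and $y$. That bound holds also at $\sigma=0$, where the problem is easy, and Li asked whether hardness can be derived from lattice problems. The lattice reductions for sparse regression in [GVV] give ill-conditioned designs or non-identifiable instances.

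### New results

Fix $\kappa\in(0,1]$ and let $k=\lfloor\kappa n\rfloor$. In the **random model**, $\beta\sim N(0,I_d/d)$, and $\Pi$ is an independent uniform permutation of a fixed set $S$ of $k$ rows. Algorithms are told $S$ and $\sigma$, which only strengthens the lower bounds. A class of algorithms **fails completely** if all its members obey the following.

* **(F1)** An estimate of $\Pi$ matches only $o_P(n)$ rows of $S$ correctly.
* **(F2)** An estimate of $\beta$ has $\|\hat\beta-\beta\|^2\ge (k-m)/d-o_P(1)$. At negligible noise, this is the error obtained by discarding the shuffled rows.
* **(F3)** If $\kappa=1$, a test distinguishes the law of $(X,y)$ from the product of its marginals with advantage only $o(1)$.

**Theorem 1 (sharp threshold).** Fix $\varepsilon\in(0,1/2]$, and let $1\le d<n$.

(a) If $\mathrm{SNR}\ge n^{(1+\varepsilon)\max\{2,\,2k/m\}}$, then $\hat\Pi$ makes $o(n)$ errors with probability $1-o(1)$. If $\mathrm{SNR}\ge n^{(1+\varepsilon)\max\{4,\,2k/m\}}$, then $\hat\Pi=\Pi$ with probability $1-o(1)$. Both statements are uniform over fixed $\beta\ne0$ and $\Pi\in\mathcal P_{n,k}$.

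(b) In the random model, if $m\le(1-\varepsilon)k$ and $\sigma^{-2}\le n^{(1-\varepsilon)2k/(m+1)}$, then all algorithms fail completely.

Together with the bounds of [WWXY], this identifies both exponents in (a) as sharp whenever $m\to\infty$. For a full shuffle with $d=\rho n$, there is an all-or-nothing transition at $\mathrm{SNR}=n^{2/(1-\rho)}$. The exact-recovery threshold stays at $n^4$ up to $\rho=1/2$ and equals $n^{2/(1-\rho)}$ beyond.

Our computational results use Regev's assumption [Reg]. "Efficient" means computable by randomized polynomial-size circuits. As usual for continuous problems (see [BRST]), reals are carried to polynomially many bits and rounding is suppressed.

**Assumption $\mathrm{LWE}_q$.** Let $q=q(\lambda)\ge\lambda^2$, and let $t$ be uniform in $\mathbb Z_q^\lambda$. Consider polynomially many independent samples $(b,\langle b,t\rangle/q+e \bmod 1)$, with $b$ uniform in $\mathbb Z_q^\lambda$ and $e\sim N(0,\lambda^2/q^2)$. Every efficient test distinguishes them from uniform samples on $\mathbb Z_q^\lambda\times[0,1)$ with advantage $\lambda^{-\omega(1)}$.

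The assumption holds unless worst-case GapSVP in dimension $\lambda$ can be approximated within $\tilde O(q)$ by efficient quantum algorithms [Reg, PRS]. It is standard for polynomial $q$, and for $q=2^{\lceil\lambda^a\rceil}$ with $a<1$. Below, $\lambda=\lfloor\sqrt k\rfloor$.

**Theorem 2 (hardness).** Assume $\mathrm{LWE}_q$, where $\log q=o(\lambda)$. In the random model, if $m\le k/(200\log n)$ and $\sigma\ge1/q$, then efficient algorithms fail completely.

For example, fix $b<1/2$ and take
$$m=\lfloor k/(200\log n)\rfloor,\qquad e^{500\log^2n}\le\sigma^{-2}\le2^{n^b}.$$
By Theorem 1, exhaustive search recovers $\Pi$, and the classical confidence ellipsoid for $\beta$ then has superpolynomially small diameter. Theorem 2, with $q=2^{\lceil\lambda^a\rceil}$ and $2b<a<1$, has two consequences in the same regime.

* Every efficiently generated candidate list misses $\Pi$ with probability $1-o(1)$. Otherwise least squares over the list would find $\Pi$.
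* Every efficiently computed confidence ball with coverage $1-\alpha$ has radius at least $\sqrt\kappa-o(1)$ with probability at least $1-\alpha-o(1)$.

If mismatches occur between similar records, a gap appears at polynomial SNR.

**Theorem 3 (sparse permutations).** Fix $\zeta\in(0,1)$ and $C\ge11+31/(1-\zeta)$. Let
$$k=2\lfloor n^\zeta\rfloor,\qquad m=\lfloor(1-\zeta)k/30\rfloor,\qquad \sigma=n^{-C},\qquad \beta\sim N(0,I_d/d).$$
Let $\Pi$ swap $k/2$ pairs chosen uniformly among the $\lfloor n/10\rfloor$ close pairs of responses defined in Section 6. Then $\hat\Pi=\Pi$ with probability $1-o(1)$. If $\mathrm{LWE}_q$ holds for every polynomial $q$, every efficient algorithm outputs $\Pi$ with probability $o(1)$.

**Scope.** The hardness theorems concern $d=(1-o(1))n$. For sparse permutations some such restriction is necessary, because a convex program estimates $\beta$ accurately at high SNR once $m\gtrsim k\log(n/k)$ [SB]. Hardness of the full shuffle with $d/n$ bounded away from one remains open.

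**Ideas.** The reduction shows that randomly swapping nearly equal responses looks, to an efficient observer, like additional noise. It uses lossy matrices [GKPV] and the row-by-row hybrid argument of [AKPW]. Theorem 1(b) uses a truncated second moment, as in [RXZ], and the cycle expansion familiar from broken-sample problems [BH].

## 2. Preliminaries

Logarithms are natural, and "whp" means with probability $1-o(1)$. Constants may depend on $\kappa$ and $\varepsilon$. The notation $n^{o(n)}$ absorbs factors $(\log n)^{O(n)}$.

We use two standard facts. The singular values of an $a\times b$ standard Gaussian matrix, $a\ge b$, lie within $\sqrt b+t$ of $\sqrt a$ with probability at least $1-2e^{-t^2/2}$ [DS]. Also, for $m\ge2$,
$$\mathbb E\operatorname{tr}(X^\top X)^{-1}=d/(m-1).\tag{1}$$

Given $\beta$ and $u$, we may write
$$X=u\beta^\top/\|\beta\|^2+Z(I-\beta\beta^\top/\|\beta\|^2)\tag{2}$$
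with $Z$ standard Gaussian. So $V$ is spanned by $u$ and an independent uniform $(d-1)$-dimensional subspace.

Call a vector *spread* if every interval $[j/n,(j+1)/n)$, $j\in\mathbb Z$, contains at most $\log n$ of its entries.

**Lemma 4.**

(i) Condition on $(\beta,u,w)$. If $x$ is fixed and $\operatorname{dist}(x,\mathbb Ru)\ge t\sqrt n$, then for every $\sigma_0>0$,
$$\mathbb P\big(\|Qx\|\le\sigma_0\sqrt m\log n\big)\le(2\sigma_0\log n/t)^m .$$

(ii) A vector of at most $n$ i.i.d. Gaussians of variance at least one is spread whp. If $x$ is spread, then for all $c\in\mathbb R$ and $t>0$,
$$\sum_j e^{-(x_j-c)^2/(4t^2)}\le4(1+nt)\log n .$$

(iii) Every rearrangement $x$ of $v$ satisfies
$$\min_\pm\|x\mp v\|\le\sqrt2\operatorname{dist}(x,\mathbb Ru)+2\sigma\|w\|,\qquad \|x+v\|\ge \frac2{\sqrt n}\Big|\sum_iv_i\Big|.$$

*Proof.* (i) The space $V^\perp$ is a uniform $m$-dimensional subspace of $u^\perp$. The squared projection of a unit vector of $u^\perp$ onto it is at most $\xi m/(n-1)$ with probability at most $(e\xi)^{m/2}$ [DG, Lemma 2.2]. Take $\xi=(\sigma_0\log n/t)^2$.

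(ii) Each interval has probability $p_j\le1/n$. With $\ell=\lceil\log n\rceil$, the failure probability is at most $\sum_j(np_j)^\ell/\ell!\le n/\ell!\to0$. Summing interval by interval bounds the displayed sum by $(3+2\sqrt\pi\,nt)\log n$.

(iii) Put $\bar v=\|v\|u/\|u\|$. Since $\|x\|=\|\bar v\|$,
$$\min_\pm\|x\mp\bar v\|\le\sqrt2\operatorname{dist}(x,\mathbb Ru).\tag{3}$$
Also $\|\bar v-v\|\le2\sigma\|w\|$. For the second claim, project $x+v$ onto the all-ones direction. ∎

## 3. Proof of Theorem 1(a)

Rescale so that $\|\beta\|=1$. Put
$$\nu=(1+\varepsilon)\max\{1,k/m\},\qquad\sigma_0=n^{-\nu},\qquad\gamma=\min\{\varepsilon k/(2m),\,2\}.$$
Then $\gamma\ge\varepsilon\kappa/3$ for large $n$, and $\sigma\le\sigma_0\le n^{-1-\gamma}$.

Whp $v$ is spread, $\|v\|,\|w\|\le2\sqrt n$, and $|\sum_i v_i|\ge\sqrt n/\log n$. Let $\hat x=\hat\Pi^\top y$. Whp we also have
$$\|Q\hat x\|\le\|Qv\|=\sigma\|Qw\|\le\sigma_0\sqrt m\log n.\tag{4}$$

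**Localization.** Condition on $(u,w)$, and let $t=2^jn^{-1-\gamma}\le2$ with $j\ge0$. We count the vectors $x=\Pi'^\top y$, $\Pi'\in\mathcal P_{n,k}$, with
$$t\sqrt n\le\operatorname{dist}(x,\mathbb Ru)\le2t\sqrt n.$$
By (3), each has $\exp(-\|x\mp\bar v\|^2/(4t^2))\ge e^{-2n}$ for one of the signs. Each is specified by a set of $k$ positions and by an entry of $v$ for each position. By Lemma 4(ii), their number is at most
$$2e^{2n}2^n\,[4(1+nt)\log n]^k.$$

By Lemma 4(i), the probability that one of them has $\|Qx\|\le\sigma_0\sqrt m\log n$ is at most $n^{o(n)}(1+nt)^k(\sigma_0/t)^m$. For $t=n^{-a}$, the exponent of $n$ is
$$k(1-a)_+-m(\nu-a)+o(n).$$
The main term is convex in $a$. It is at most $-\varepsilon k$ at $a=0$, and at most $-\varepsilon k/2$ at $a=1+\gamma$. Values $t\in[1,2]$ change only the $o(n)$ term.

Summing over the $O(\log n)$ scales and using (4), we get $\operatorname{dist}(\hat x,\mathbb Ru)\le n^{-1/2-\gamma}$ whp. Lemma 4(iii) excludes $\hat x\approx-v$ and gives
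$$\|\delta\|\le6n^{-1/2-\gamma},\qquad\text{where }\delta=\hat x-v.\tag{5}$$

**Almost exact recovery.** The errors are the nonzero entries of $\delta$. By (5), at most $36n^{1-\gamma}$ of them have size at least $n^{-1-\gamma/2}$. Each remaining error gives an ordered pair $i\ne j$ with $|v_i-v_j|<n^{-1-\gamma/2}$, and the expected number of such pairs is at most $n^{1-\gamma/2}$. So whp there are at most $\ell=n^{1-\gamma/3}$ errors.

**Exact recovery.** Now also $\sigma\le n^{-2-2\varepsilon}$. Whp the entries of $v$ differ pairwise by at least $g=n^{-2-\varepsilon/2}$. Then every nonzero entry of $\delta$ has size at least $g$, so $\|\delta\|_1\le\|\delta\|^2/g$. If $\gamma=2$, then (5) already forces $\delta=0$.

Otherwise $m>\varepsilon k/4$. Write $Q=H^\top(HH^\top)^{-1}H$ with $H$ a standard Gaussian $m\times n$ matrix. The singular value bounds and a union bound over supports show that whp, for all $\ell$-sparse $x$,
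$$\|Qx\|^2\ge\|Hx\|^2/\|H\|^2\ge\frac{m}{36n}\|x\|^2 .$$
Also $\|Qw\|_\infty\le2\sqrt{\log n}$ whp. Expanding $\|Q(v+\delta)\|^2\le\|Qv\|^2$ gives
$$\frac m{36n}\|\delta\|^2\le\|Q\delta\|^2\le2\sigma\|Qw\|_\infty\|\delta\|_1\le\frac{4\sigma\sqrt{\log n}}g\|\delta\|^2 .$$
The last coefficient tends to zero, so $\delta=0$. ∎

## 4. Proof of Theorem 1(b)

**Reduction to a sphere.** Let $D=k-m\ge\varepsilon k$. Condition on the rows outside $S$, their responses, the projection $\beta_c$ of $\beta$ onto their span, and $r=\|\beta-\beta_c\|$. Give all of this to the algorithm. Then $\beta=\beta_c+rb$, with $b$ uniform on the unit sphere of a $D$-dimensional space. Whp $r^2=D/d+o(1)$ and $\|\beta\|^2=1+o(1)$. Fix such values.

Put $\varsigma^2=\|\beta\|^2+\sigma^2$ and $x=y_S/\varsigma\sim N(0,I_k)$. Let $\mathbb Q$ be the law under which $x$ is independent of $X_S$. Let $L_{b,\pi}$ be the likelihood ratio of the parameters $(b,\pi)$ with respect to $\mathbb Q$, and let $L$ be its average over the prior.

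For two independent prior draws, set
$$\omega=\langle b,b'\rangle,\qquad\tau=\pi'\pi^{-1},\qquad\theta=\frac{\|\beta_c\|^2+r^2\omega}{\varsigma^2},\qquad t^2=1-\theta^2 .$$
Let $K_\theta$ be the standard bivariate normal density with correlation $\theta$, divided by the product of its marginals. Integrating out each row of $X_S$ gives
$$\Lambda:=\mathbb E_{X_S}[L_{b,\pi}L_{b',\pi'}]=\prod_{j=1}^kK_\theta(x_j,x_{\tau(j)})
=t^{-k}\exp\Big(\frac{|\theta|\,\|x\|^2}{1+|\theta|}-\frac{|\theta|\,\|x-\operatorname{sgn}(\theta)\tau x\|^2}{2t^2}\Big).$$
The event $\mathcal G=\{x\text{ is spread},\ \|x\|^2\le2k\}$ holds whp.

**Near pairs: $t\le n^{-1/4}$.** We have
$$t^2\ge1-|\theta|\ge\frac{\sigma^2+r^2(1-|\omega|)}{\sigma^2+\|\beta\|^2}.$$
Hence $t\ge\sigma_*/2$, where $\sigma_*=n^{-(1-\varepsilon)k/(m+1)}$, and $1-\omega^2\le C_1t^2$. The variable $1-\omega^2$ is $\mathrm{Beta}(\frac{D-1}2,\frac12)$, so $\mathbb P(1-\omega^2\le z^2)\le z^{D-1}$. Therefore $\mathbb P(t\le z)\le(C_2z)^{D-1}$.

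Here $|\theta|\ge1/2$. Bound the sum over permutations $\tau$ by the sum over all maps $[k]\to[k]$. On $\mathcal G$, Lemma 4(ii) then gives
$$\mathbb E_\tau\Lambda\le\frac{e^k}{k!}\Big(\frac{4(1+nt)\log n}t\Big)^k=n^{o(n)}\Big(1+\frac1{nt}\Big)^k .$$
A dyadic range of $t$ thus contributes at most $n^{o(n)}(1+1/(nt))^k\,t^{D-1}$. For $t\ge1/n$, this is at most $n^{-D/4+o(n)}$. For $t<1/n$, it is at most
$$n^{-k+o(n)}\sigma_*^{-(m+1)}=n^{-\varepsilon k+o(n)}.$$
There are $O(n\log n)$ ranges, so for large $n$,
$$\mathbb E\big[\Lambda;\ \mathcal G,\ t\le n^{-1/4}\big]\le n^{-\varepsilon k/5}.\tag{6}$$

**Far pairs: $t>n^{-1/4}$.** Mehler's formula says $K_\theta=\sum_{l\ge0}\theta^l\,h_l\otimes h_l$, where the $h_l$ are the orthonormal Hermite polynomials. Hence
$$\mathbb E_x\Lambda=\prod_{c}(1-\theta^{|c|})^{-1},$$
where $c$ runs over the cycles of $\tau$. For weights $p_j\ge1$, the cycle index formula is
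$$\sum_{k\ge0}z^k\,\mathbb E_{\tau\in S_k}\prod_cp_{|c|}=\frac1{1-z}\exp\Big(\sum_{j\ge1}\frac{(p_j-1)z^j}j\Big).$$
So every coefficient is at most $\exp(\sum_j(p_j-1)/j)$.

Take $p_j=(1-|\theta|^j)^{-1}$, for which $p_j-1\le|\theta|/(j(1-|\theta|))$. Then repeat the bound with $p_1$ multiplied by $e$. Writing $\operatorname{fix}\tau$ for the number of fixed points, we obtain
$$\mathbb E_{x,\tau}\Lambda\le e^{2|\theta|/(1-|\theta|)},\qquad
\mathbb E_{x,\tau}\big[e^{\operatorname{fix}\tau}\Lambda\big]\le e^{4/(1-|\theta|)}\le e^{8\sqrt n}.\tag{7}$$

**Posterior draws.** Now let $(b,\pi)$ be the truth and $(b',\pi')$ a draw from the posterior. Together with the data, they have density $L_{b,\pi}L_{b',\pi'}/L$ with respect to the product of $\mathbb Q$ and the two priors. Under the true law, $\mathbb P(L<1/n)\le1/n$. By (6), (7) and concentration on the sphere, for each fixed $\delta>0$,
$$\mathbb P(|\omega|\ge\delta\text{ or }\operatorname{fix}\tau\ge\delta k)
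\le\mathbb P(\mathcal G^c)+\frac1n+n\Big[n^{-\varepsilon k/5}+e^{8\sqrt n}\big(2e^{-D\delta^2/2}+e^{-\delta k}\big)\Big]\to0 .$$
Thus $\mathbb E\,\omega^2\to0$ and $\mathbb E\operatorname{fix}\tau=o(k)$.

*(F1).* Let $\bar\Pi$ be the posterior mean of the $k\times k$ permutation matrix. By Cauchy–Schwarz, the expected number of correct matches of any estimator is at most
$$(k\,\mathbb E\|\bar\Pi\|_F^2)^{1/2}=(k\,\mathbb E\operatorname{fix}\tau)^{1/2}=o(k).$$

*(F2).* For any data-dependent unit vector $f$,
$$\mathbb E\langle f,b\rangle^2\le\big(\mathbb E\,\|\mathbb E[bb^\top\mid\text{data}]\|_F^2\big)^{1/2}=(\mathbb E\,\omega^2)^{1/2}\to0.$$
Taking $f$ parallel to $\hat\beta-\beta_c$ gives $\|\hat\beta-\beta\|^2\ge r^2(1-\langle f,b\rangle^2)=D/d-o_P(1)$.

*(F3).* If $k=n$, then $\beta_c=0$ and $|\theta|\le|\omega|$. With $\omega$ again drawn from the prior, (6) and (7) give
$$\mathbb E_{\mathbb Q}(L1_{\mathcal G})^2\le n^{-\varepsilon k/5}+\mathbb E\,e^{4|\omega|}+2e^{8\sqrt n-D/8}\to1.$$
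Also $\mathbb E_{\mathbb Q}[L1_{\mathcal G}]=\mathbb P(\mathcal G)\to1$. So the total variation distance to $\mathbb Q$ tends to zero. Averaging over $r$, which is independent of $X$, proves (F3). ∎

## 5. Amplifying noise with LWE

Two laws are *indistinguishable* if every efficient test has advantage $o(1)$. In Sections 5 and 6 we assume $\mathrm{LWE}_q$, with $n^{\Omega(1)}\le\lambda\le\sqrt n$. Put $\eta=n^{-7}$.

**Lemma 5.** Let $M,N\le n$ and $\Delta_1,\dots,\Delta_N\in[n^{-3},1]$. Let $G\in\mathbb R^{M\times N}$ have independent entries $G_{ij}\sim N(0,\Delta_j^2)$. Independently, let $g\sim N(0,I_M)$, and let $s$ be uniform on an efficiently samplable set $\mathcal S\subseteq\{\pm1\}^N$ with
$$|\mathcal S|\ge q^{\lambda+1}n^{10M+5}.$$
If $1/q\le\sigma\le\eta$, then $(G,Gs+\sigma g)$ and $(G,Gs+\eta g)$ are indistinguishable, uniformly in $(\Delta_j)$.

*Proof.* In hybrid $i$, the first $i$ coordinates have noise level $\eta$ and the others have level $\sigma$. It suffices to bound the advantage between hybrids $i-1$ and $i$ by $O(n^{-2})$. Let $a$ be row $i$ of $G$, and let $G'$ consist of the other rows. We make the following three changes in both hybrids.

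*First change.* Put $h=n^{-7}$ and $Z=\lfloor G'/h\rfloor$, entrywise. Replace $G'$ by $h(Z+A)$, where $A$ has independent uniform entries in $[0,1)$. Averaging a density $\varphi$ over cells of length $h$ changes it by at most $h\int|\varphi'|$ in $L^1$. So the cost in total variation is at most $MNhn^3\le n^{-2}$.

*Second change.* Replace $A$ by $(BW/q+E)\bmod1$. Here $B\in\mathbb Z_q^{(M-1)\times\lambda}$ and $W\in\mathbb Z_q^{\lambda\times N}$ are uniform, and $E$ has independent $N(0,\lambda^2/q^2)$ entries. Given $A$, the whole experiment can be run efficiently. Applying $\mathrm{LWE}_q$ one column at a time shows that this change costs $n^{-\omega(1)}$ in advantage. Now
$$G'=G^\circ+hE,\qquad\text{where }G^\circ/h-BW/q\text{ is an integer matrix}.$$

*Third change.* In the responses, replace $G's$ by $G^\circ s$. These coordinates carry Gaussian noise of level at least $\sigma$. So the cost in total variation is at most
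$$h\,\mathbb E\|Es\|/\sigma\le hn\lambda/(q\sigma)\le n^{-5}.$$

We now show that the two modified hybrids are close in total variation. Except with exponentially small probability, all entries of $G^\circ$ lie in $[-n,n]$. Condition on such $(Z,B,W,E)$.

The vector $G^\circ s$ lies in $[-n^2,n^2]^{M-1}$ and in $h(\mathbb Z^{M-1}+Bt/q)$, where $t=Ws\bmod q$. So it takes at most $q^\lambda(2n^9+1)^M\le q^\lambda n^{10M}$ values. Condition also on its value. Then $s$ is uniform on a fibre $\mathcal F\subseteq\mathcal S$, and
$$\mathbb E\,|\mathcal F|^{-1}\le q^\lambda n^{10M}/|\mathcal S|\le\sigma n^{-5}.\tag{8}$$
Under this conditioning, $a$, $s$ and the other responses are independent.

Let $p_a$ be the density of $\langle a,s\rangle+\sigma g_i$ given $a$. Passing to hybrid $i$ adds an independent $\xi\sim N(0,\eta^2-\sigma^2)$. Write $\varphi_\tau$ for the $N(0,\tau^2)$ density, and let $s,s'$ be independent and uniform on $\mathcal F$. Gaussian convolution gives
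$$\mathbb E_a\|p_a-p_a(\cdot-\xi)\|_2^2=2\,\mathbb E_{s,s'}[\varphi_\tau(0)-\varphi_\tau(\xi)],\qquad
\tau^2=2\sigma^2+\sum_j\Delta_j^2(s_j-s'_j)^2 .$$
The terms with $s=s'$ contribute at most $1/(\sigma|\mathcal F|)$. The others have $\tau\ge n^{-3}$ and contribute at most $\xi^2n^9$. By (8), the average over $\mathcal F$ and $\xi$ is at most $2n^{-5}$.

By Cauchy–Schwarz, the expected $L^1$ distance on $[-n,n]$ is at most $2n^{-2}$. The expected mass outside $[-n,n]$ is exponentially small, because both responses are marginally centred Gaussians of variance at most $n+1$. ∎

## 6. Swapping close responses hides the noise level

Fix a set $S$ of at least a constant fraction of the rows, and let $N=\lfloor|S|/10\rfloor$. Given $z\in\mathbb R^n$, sort its entries in $S$ and group them into consecutive disjoint pairs. The **close pairs** are the $N$ of these with the smallest gaps, numbered in increasing order of their values.

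For $s\in\{\pm1\}^N$, let $T_sz$ be $z$ with the two entries of close pair $j$ exchanged whenever $s_j=-1$. The map $T_s$ is an involution. It preserves every exchangeable law with a density: given the sorted values, it composes their uniformly random ordering with a fixed permutation.

**Proposition 6.** Let $m\to\infty$ and $\beta\sim N(0,I_d/d)$. Let $s$ be independent and uniform on an efficiently samplable set $\mathcal S\subseteq\{\pm1\}^N$ with
$$|\mathcal S|\ge q^{\lambda+1}n^{10m+15}.\tag{9}$$
Then the law of $(X,T_sv)$ at any noise level $\sigma\in[1/q,n^{-9}]$ is indistinguishable from its law at level $n^{-9}$.

*Proof.* We show that for every such $\sigma$, the law is indistinguishable from one that does not depend on $\sigma$. Note that (9) forces $m=o(n)$.

**Step 1: draw the responses first.** Let $\mu$ be the law of $u$. It is the mixture of $N(0,r^2I_n)$ over $r=\|\beta\|$. Conditioning on $r$ and $w$ shows that $(u,u+\sigma w)$ is within total variation $O(\sigma\sqrt n)$ of $(z+\sigma w,z)$, where $z\sim\mu$.

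Moreover, $X$ is independent of $v$ given $u$, and $T_s$ is a $\mu$-preserving involution. So, up to $o(1)$ in total variation, $(X,T_sv)$ is generated as follows:

> Draw $z\sim\mu$, $s$ and $w$ independently. Set $u=T_sz+\sigma w$. Draw $X$ from its conditional law given $u$. Output $(X,z)$.

If close pair $j$ occupies rows $a,b$ with $z_a>z_b$, put $f_j=(e_a-e_b)/\sqrt2$ and $\Delta_j=(z_a-z_b)/\sqrt2$. The $f_j$ are orthonormal, and
$$T_sz=z_0+\sum_js_j\Delta_jf_j,\qquad z_0=z-\sum_j\Delta_jf_j .$$

Whp at least $|S|/5$ of the consecutive pairs lie in $[-4,4]$. Their gaps sum to at most $8$, so at least $N$ of them have gap at most $80/|S|$. Also, whp no two entries of $z$ are within $2n^{-3}$. Hence whp
$$n^{-3}\le\Delta_j\le80/|S|,\qquad\|u-z\|=O(n^{-1/2}),\qquad\big|\|u\|^2-\|z\|^2\big|=O(n^{-7}).\tag{10}$$

**Step 2: draw the column space.** Let $H$ be an independent standard Gaussian $(m+1)\times n$ matrix. Its kernel is a uniform $(d-1)$-dimensional subspace. By (2), we may generate
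$$V=\ker H+\mathbb Ru=\{x:Hx\in\mathbb R\,Hu\}.$$
This depends only on $(H,Hu)$. We then draw $X$ afresh from $\mathcal K(V,u)$, its conditional law given $V$ and $u$.

The kernel $\mathcal K$ is equivariant under orthogonal maps of $\mathbb R^n$. It can be sampled efficiently, as follows.

1. Draw $r$ from its conditional density given $u$, which is proportional to $r^{-m-1}\exp(-dr^2/2-\|u\|^2/(2r^2))$.
2. Draw $\beta$ uniformly with norm $r$, and form the matrix (2).
3. Apply an orthogonal map that fixes $u$ and carries the column space of this matrix to $V$. Choose the map as a function of $u$ and the two spaces only.

**Step 3: an approximation of $u$ suffices.** Put $\tilde u=\|z\|\,P_Vz/\|P_Vz\|$, where $P_V$ projects onto $V$. We claim that replacing $\mathcal K(V,u)$ by $\mathcal K(V,\tilde u)$ costs $o(1)$ in total variation.

Let $\Omega$ be the pseudoinverse of $XX^\top$. In the original model, given $X$, the vector $u$ is Gaussian on $V$ with covariance $XX^\top/d$. So the density of $\mathcal K(V,u)$ depends on $u$ only through the factor $\exp(-d\,u^\top\Omega u/2)$ and a normalizing constant. For $u,u'\in V$, the symmetrized Kullback–Leibler divergence is therefore
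$$J(u,u')=\tfrac d2\,(\mathbb E_u-\mathbb E_{u'})\big[u'^\top\Omega u'-u^\top\Omega u\big],$$
where $\mathbb E_u$ is expectation under $\mathcal K(V,u)$.

By equivariance, with $\hat u=u/\|u\|$,
$$\mathbb E_u\Omega=\alpha_1(\|u\|)\,(P_V-\hat u\hat u^\top)+\alpha_2(\|u\|)\,\hat u\hat u^\top$$
for nonnegative functions $\alpha_1,\alpha_2$. By (1), the $\mu$-average of $(d-1)\alpha_1+\alpha_2$ is $d/(m-1)$. The laws of $u$ and $z$ are both within $o(1)$ of $\mu$. So by Markov's inequality, whp $\alpha_1\le m^{-1/2}$ and $\alpha_2\le n$ at both arguments $\|u\|$ and $\|z\|$.

Let $u'=\|u\|\tilde u/\|\tilde u\|$, and let $\phi$ be the angle between $u$ and $u'$. Since $u\in V$, we have $\|u\|\sin\phi\le\|u-P_Vz\|\le\|u-z\|$. Using (10),
$$J(u,u')=d\,(\alpha_1-\alpha_2)(\|u\|)\,\|u\|^2\sin^2\phi=O(m^{-1/2}),$$
$$J(u',\tilde u)=\tfrac d2\big(\|z\|^2-\|u\|^2\big)\big(\alpha_2(\|u\|)-\alpha_2(\|z\|)\big)=O(n^{-5}).$$
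Pinsker's inequality proves the claim. The output is now an efficient randomized function of $(z,H,Hu)$, and this function does not involve $\sigma$.

**Step 4: amplify the noise.** Fix $z$ for which the bounds on $\Delta_j$ in (10) hold. The matrix $G$ with columns $\Delta_jHf_j$ is distributed as in Lemma 5, with $M=m+1$. Conversely, $H$ can be generated from $G$ by drawing fresh Gaussians on the orthogonal complement of the $f_j$.

Whp $HH^\top\succeq I$. Jointly with $H$, the vector $Hu$ then has the law of
$$Hz_0+(Gs+\sigma g)+\sigma(HH^\top-I)^{1/2}g',$$
with $g,g'$ independent standard Gaussian vectors. By Lemma 5, we may replace $Gs+\sigma g$ by $Gs+\eta g$. The last term has norm $O_P(\sigma n)=o_P(\eta)$, so it can then be deleted at cost $o(1)$ in total variation. The resulting experiment does not depend on $\sigma$. ∎

## 7. Proofs of the hardness theorems

### Proof of Theorem 2

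Suppose first that $m\le\sqrt k$ or $\sigma\ge n^{-9}$. Then $(m+1)\log(1/\sigma)\le\frac12k\log n$ for large $n$, and Theorem 1(b) applies directly. Passing to subsequences, we may therefore assume $m>\sqrt k$ and $\sigma<n^{-9}$.

Take $\mathcal S=\{\pm1\}^N$ with $N=\lfloor k/10\rfloor$. Condition (9) holds because
$$(\lambda+1)\log q+(10m+15)\log n\le k/20+o(k)<N\log2 .$$

Let $z=T_sv$, and define the permutation $\Pi^+$ of $S$ by $y=\Pi^+z$. Since $\Pi$ is uniform and independent of $(X,v,s)$, the permutation $\Pi^+$ is uniform and independent of $(X,z)$. By Proposition 6, the laws of $(X,y,z)$ at noise levels $\sigma$ and $n^{-9}$ are indistinguishable.

At level $n^{-9}$, all algorithms fail completely by Theorem 1(b). We transfer this to level $\sigma$ by using $z$ to check an algorithm's success efficiently.

*(F1).* Call the two responses of a close pair *partners*. The partners are determined by $y$ and $S$. Count the rows $i\in S$ to which the algorithm assigns either $z_i$ or its partner, if it has one. This count is efficiently computable from $(X,y,z)$.

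Since $v_i$ is $z_i$ or its partner, the count is at least the number of correct matches. It is at most the total number of correct matches of two estimators: the algorithm's output, and that output with all partners exchanged. So the count is $o_P(n)$ at level $n^{-9}$, and hence also at level $\sigma$.

*(F2).* Let $X^+$ be the pseudoinverse of $X$. At either noise level, (1) and the gap bound in (10) give
$$\|X^+z-\beta\|\le\|X^+\|\,(\|z-v\|+\sigma\|w\|)=O_P(\sqrt{n/m})\,O_P(n^{-1/2})=o_P(1).$$
So the efficiently computable quantity $\|\hat\beta-X^+z\|$ equals the estimation error up to $o_P(1)$, and the lower bound transfers.

*(F3).* The laws of $(X,y)$ at the two levels are indistinguishable. At level $n^{-9}$, the law is within $o(1)$ of the product of its marginals. At both levels, the marginal of $y$ is within $o(1)$ of $\mu$. ∎

### Proof of Theorem 3

Here $S=\{1,\dots,n\}$ and $y=T_sv$, where $s$ is uniform on the set $\mathcal S$ of vectors with exactly $k/2$ minus signs. Take $q=\lambda^{\lceil3C/\zeta\rceil}$, so that $q\ge n^C$ for large $n$. Then
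$$\log|\mathcal S|\ge\frac k2\log\frac{2N}k=\Big(\frac{1-\zeta}2-o(1)\Big)k\log n.$$
The logarithm of the right side of (9) is at most $(\frac{1-\zeta}3+o(1))k\log n$. So, under $\mathrm{LWE}_q$, Proposition 6 shows that the laws of $(X,y)$ at noise levels $n^{-C}$ and $n^{-9}$ are indistinguishable.

Call $\Pi'\in\mathcal P_{n,k}$ a *fit* if $\|Q\Pi'^\top y\|\le n^{-C}\sqrt m\log n$. This property can be checked efficiently. Condition on $(\beta,u,w,s)$, which determines $y$. By Lemma 4(i) and $|\mathcal P_{n,k}|\le n^k$, at either noise level,
$$\mathbb P\big(\text{some fit has }\operatorname{dist}(\Pi'^\top y,\mathbb Ru)\ge n^{-9}\big)\le n^k\,n^{(10-C)m}\le n^{-m}.$$

Whp the entries of $v$ differ pairwise by at least $n^{-3}$, and $|\sum_iv_i|\ge\sqrt n/\log n$. By Lemma 4(iii), every rearrangement $x\ne v$ then has $\operatorname{dist}(x,\mathbb Ru)\ge n^{-4}$. So at either level, whp no permutation other than $\Pi$ is a fit.

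At level $n^{-C}$, the true permutation is whp a fit, as in (4). Hence $\hat\Pi=\Pi$ whp. At level $n^{-9}$, whp $\operatorname{dist}(v,\mathbb Ru)\ge n^{-9}$, so whp there is no fit at all.

Suppose an efficient algorithm found $\Pi$ at level $n^{-C}$ with probability bounded away from zero, for infinitely many $n$. Checking whether its output is a fit would then distinguish the two levels, a contradiction. ∎
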